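# The Presentation by Conjugation for Weyl Groups of Indefinite Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the root system of an even lattice $L$ of arbitrary signature, its Weyl group $\mathcal W$, and the group $\mathcal U$ defined by the presentation by conjugation. Suppose that $L$ contains the orthogonal sum of two hyperbolic planes and a root lattice $D_5$. We show that the kernel of $\mathcal U\to\mathcal W$ has order two as soon as the form has three negative squares. With exactly two negative squares the kernel is infinite, and its rank is the dimension of a space of modular forms. This applies to the monodromy groups of all even-dimensional isolated hypersurface singularities other than the simple, simple elliptic and cusp singularities. The main tool is an explicit finite presentation for the stable orthogonal group of any even lattice with three hyperbolic summands.

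**Contents**

1. Introduction
2. Root systems in even lattices
3. Steinberg groups
4. A stability theorem
5. Translations in the initial reflection group
6. Root systems of index at least two

## 1 Introduction

The root systems of extended affine Lie algebras [AAB+97] belong to positive semidefinite quadratic forms. The axioms of [Sai85] admit forms of any signature, and the main geometric examples need this freedom. The vanishing cycles of an even-dimensional hypersurface singularity form a root system, and its form is semidefinite only in the simple and simple elliptic cases.

To a root system $R$ one attaches its Weyl group $\mathcal W$ and the group

$$\mathcal U=\big\langle\, \hat r_\alpha\ (\alpha\in R)\ \big|\ \hat r_{-\alpha}=\hat r_\alpha,\ \ \hat r_\alpha^2=1,\ \ \hat r_\alpha\hat r_\beta\hat r_\alpha^{-1}=\hat r_{r_\alpha\beta}\,\big\rangle .$$

The natural map $\mathcal U\to\mathcal W$ is a central extension. One says that $\mathcal W$ has the *presentation by conjugation* if its kernel $\mathcal K$ is trivial. This holds for Coxeter groups [Hof07a] and for simply laced extended affine Weyl groups of rank at least two [Kry00]. For tame reduced root systems extended by a free abelian group, Hofmann [Hof07b] proved that $\mathcal K$ maps isomorphically onto $\ker(\mathcal U^{\rm ab}\to\mathcal W^{\rm ab})$. (See also [Hof08] and [AS09], and, for related presentations, [ST97] and [Lek83].)

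When the form has two or more negative squares, the reflections of a lattice usually generate an arithmetic group, and there is no chamber to work with. Kneser [Kne81] and Ebeling [Ebe84] identified this group. To our knowledge, the relations among its reflections have not been determined in any generality. They are the subject of this article.

Let $P$ denote the hyperbolic plane. Let $L$ be an even lattice, possibly degenerate, that contains $P\oplus P\oplus D_5$. Denote by $p$ and $q$ its numbers of positive and negative squares, and let
$$R=\{\alpha\in L\mid(\alpha,\alpha)=2,\ (\alpha,L)=\mathbb Z\}.$$

**Theorem.** *If $q\ge3$, then $\mathcal K$ has order two. Thus $\mathcal W$ is defined by the conjugation relations and one explicit further relation, which is the same for all $L$.*

*If $q=2$, then $\mathcal K$ is finitely generated of rank $1+s(L)$, where $s(L)$ is the dimension of the space of cusp forms of weight $1+p/2$ for the Weil representation attached to $L$.*

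This is our main result, and Section 6 contains its proof. In neither case is $\mathcal K$ visible in the abelianizations. For $q\geq3$ we also treat root systems with several root lengths, and we show that the Schur multiplier of $\mathcal W$ is $\mathbb Z/2\times\mathbb Z/2$, whatever the discriminant of $L$ is.

Now let $\Gamma$ be the monodromy group of an isolated hypersurface singularity of even dimension. Let $R$ be the set of vanishing cycles, with the sign of the form chosen so that they are positive, and let $\nu$ be the nullity of the form.

**Corollary.** *The kernel of $\mathcal U\to\Gamma$ is isomorphic to $\mathcal K\times\mathbb Z^{\nu(\nu-1)/2}$. The group $\mathcal K$ is trivial if $q\le1$, has rank $1+s(L)$ if $q=2$, and has order two if $q\ge3$.*

The main theorem rests on the following result of Section 4, which needs no hypothesis on roots or on the discriminant.

**Theorem.** *Let $L$ be any even lattice that contains $P\oplus P\oplus P$. Then the stable orthogonal group $\widetilde{SO}{}^+(L)$ is presented by Eichler transvections, the Steinberg relations and two further relations.*

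This presentation is finite and is read off from a Gram matrix of $L$. For two hyperbolic planes the statement is false.

The Steinberg group we use is that of Petrov [Pet05]. Transvections were lifted to it, over general rings, by Voronetsky [Vor20]. Proving stability by constructing a set on which a Steinberg group acts is a classical method, see [Kal76]. The usual stability theorems, such as [Fri17], vary the number of hyperbolic planes and need many of them. We keep three planes fixed and shrink their complement instead. The invariant that detects the extra relation appears in four-dimensional topology as the spin number of [KLMM25]. For $q=2$ we reduce the problem to the known Picard numbers of orthogonal modular varieties [BLMM17], [Bru02]. We do not determine the torsion of $\mathcal K$ in that case.

## 2 Root systems in even lattices

This section fixes the notation and recalls Eichler's criterion in a form that allows degenerate lattices.

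**Definition 2.1 (Lattice).** A *lattice* is a free abelian group $L$ of finite rank with a quadratic form $Q:L\to\mathbb Z$. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$. This form may be degenerate. Its number of negative squares is the *index* of $L$. The lattice $P$ has a basis $e,f$ with $Q(e)=Q(f)=0$ and $(e,f)=1$. A sublattice isomorphic to $P^k$ is always an orthogonal summand. ◇

We embed $L$ as a primitive sublattice in a unimodular lattice $\Lambda$. One choice is $L\oplus L^*$ with $Q(x+\xi)=Q(x)+\xi(x)$. For a primitive sublattice $M$ of $\Lambda$ set
$$\widetilde O(M)=\{g\in O(\Lambda)\mid (g-1)\Lambda\subseteq M\}.$$
Since $((g-1)x,y)=(x,(g^{-1}-1)y)$, this is the pointwise stabilizer of $M^\perp$. Hence
$$\text{the stabilizer of } v\in\Lambda \text{ in } \widetilde O(M) \text{ is } \widetilde O(M\cap v^\perp). \tag{2.1}$$
The elements $g$ correspond to the linear maps $B=g-1:M^*=\Lambda/M^\perp\to M$ with $\xi(B\xi)+Q(B\xi)=0$ for all $\xi$. So the group does not depend on $\Lambda$. For nondegenerate $M$ it is the usual stable orthogonal group, the kernel of $O(M)\to O(M^*/M)$.

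Let $\widetilde O{}^+(M)$ be the subgroup that preserves the orientation of the maximal negative definite subspaces of $\Lambda_{\mathbb R}$. Let $\widetilde{SO}{}^+(M)$ consist of its elements of determinant one, that is, of the elements of $\widetilde O(M)$ in the identity component of $O(\Lambda_{\mathbb R})$.

For $Q(\alpha)\neq0$ let $r_\alpha x=x-(x,\alpha)\alpha/Q(\alpha)$. A set $T$ of reflections that is closed under $s.t=sts^{-1}$ is a symmetric system in the sense of [Hof07b]. Every symmetric system has an initial reflection group
$$\mathcal U(T)=\langle\, \hat t\ (t\in T)\mid \hat t^{\,2}=1,\ \hat s\,\hat t\,\hat s^{-1}=\widehat{s.t}\,\rangle .$$

**Definition 2.2 (Root system).** A *(simply laced) root system* in $L$ is a spanning set $R$ of vectors with $Q=1$ such that $r_\alpha R=R$ for all $\alpha\in R$. Its *Weyl group* $\mathcal W=\mathcal W(R)\subseteq\widetilde O{}^+(L)$ is generated by $T=\{r_\alpha\mid\alpha\in R\}$. We write $\mathcal U=\mathcal U(R)$ for $\mathcal U(T)$ and $\mathcal K=\mathcal K(R)$ for the kernel of $\mathcal U\to\mathcal W$. Finally,
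$$R(L)=\{\alpha\in L\mid Q(\alpha)=1,\ (\alpha,L)=\mathbb Z\}.$$ ◇

As in the theory of extended affine Weyl groups, $\mathcal W$ acts on a nondegenerate extension of $L$. We have $g\hat r_\alpha g^{-1}=\hat r_{g\alpha}$ for all $g\in\mathcal U$, so $\mathcal K$ is central.

For $Q(e)=0$ and $a\perp e$, the *Eichler transvection* is
$$E(e,a)x=x+(x,e)a-(x,a)e-Q(a)(x,e)e .$$
It lies in $\widetilde{SO}{}^+(M)$ if $e,a\in M$. The map $a\mapsto E(e,a)$ is a homomorphism that kills $e$, and $gE(e,a)g^{-1}=E(ge,ga)$. If $Q(a)=0$, then $E(e,a)=E(a,e)^{-1}$. If $Q(a)=1$, then $E(e,a)=r_ar_{a+e}$.

Suppose $(w,e)=(w',e)=1$ and $Q(w)=Q(w')$. Since $E(e,a)w\equiv w+a$ modulo $e$ and $Q(w'+ce)=Q(w')+c$, we have
$$E(e,a)w=w'\iff a\equiv w'-w \pmod e. \tag{2.2}$$

**Remark 2.3.** Let $P$ and $P'$ be orthogonal hyperbolic planes with bases $e,f$ and $e',f'$. Their sum is the lattice of integral $2\times2$ matrices with the determinant as its form. The transvections $E(x,y)$ with $x\in\{e,f\}$ and $y\in\{e',f'\}$ are the elementary row and column operations. They generate the image of $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$, which is $\widetilde{SO}{}^+(P\oplus P')$ [GHS09, Section 3]. By the Smith normal form, this group moves any nonzero vector of $P\oplus P'$ to one of the form $d(f+me)$ with $d>0$ and $m\in\mathbb Z$. ◇

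The next lemma is essentially Eichler's criterion, see [GHS09, Proposition 3.3].

**Lemma 2.4.** *Let $M=P\oplus P'\oplus M_0$ be primitive in $\Lambda$. Let $\mathcal E$ be generated by the $E(x,a)$ with $x\in\{e,f,e',f'\}$ and $a\in M\cap x^\perp$.*

*(i) Suppose $w,w'\in\Lambda_{\mathbb Q}$ satisfy $w-w'\in M$, $Q(w)=Q(w')$ and $(w,M)=(w',M)=\mathbb Z$. Then $w'\in\mathcal Ew$.*

*(ii) $\mathcal E=\widetilde{SO}{}^+(M)$.*

**Proof.** (i) By Remark 2.3 we may assume $w\perp P'$. Choose $a\in P\oplus M_0$ with $(w,a)=-1$. Then $E(e',a)w=w+e'$. So we may assume $(w,f')=1$, and likewise $(w',f')=1$. Now (2.2) applies.

(ii) We use induction on the rank of $M_0$, starting from Remark 2.3. If $M_0\ne0$, choose $v\in\Lambda$ with $v\perp P\oplus P'$ and $(v,M_0)=\mathbb Z$. By (i), any $g\in\widetilde{SO}{}^+(M)$ can be multiplied by an element of $\mathcal E$ so that it fixes $v$. By (2.1) it then lies in $\widetilde{SO}{}^+(M\cap v^\perp)$. ∎

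## 3 Steinberg groups

In this section and the next, $M=H\oplus M_0$ is a primitive sublattice of $\Lambda$ with $H=P_1\oplus P_2\oplus P_3$. The plane $P_i=P_{-i}$ has the hyperbolic basis $e_i,e_{-i}$. Indices run through $\{\pm1,\pm2,\pm3\}$.

**Definition 3.1 (Steinberg group).** The group $\mathrm{St}(M)$ has generators $x_i(a)$ for $a\in M\cap e_i^\perp$ and the following relations, where $j\ne\pm i$:

- (St1) $x_i(a)x_i(b)=x_i(a+b)$ and $x_i(e_i)=1$.
- (St2) $x_i(e_j)x_j(e_i)=1$.
- (St3) $x_i(a)x_j(b)x_i(a)^{-1}=x_j(E(e_i,a)b)$ if $a\perp e_j$.

It acts on $\Lambda$ through $x_i(a)\mapsto E(e_i,a)$. ◇

It suffices to take $a$ and $b$ from a basis of $M$ made up of the $e_i$ and a basis of $M_0$. If $M$ has rank $n$, this leaves $6(n-2)$ generators and $O(n^2)$ relations, which depend only on the Gram matrix.

Put $S=\mathrm{St}(H)$, and let $S_{ij}$ be the subgroup generated by the elements $x_{\pm i}(e_{\pm j})$. We use the same notation for images in $\mathrm{St}(M)$. Call $h\in H$ *normal* if $h=0$ or $h=d(e_{-1}+me_1)$ with $d>0$ and $m\in\mathbb Z$.

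**Lemma 3.2.** *(i) The kernel $Z$ of $S\to O(\Lambda)$ has order four and is contained in each $S_{ij}$.*

*(ii) Every $S$-orbit in $H$ contains exactly one normal vector.*

*(iii) The stabilizer $S_h$ of a vector $h\in P_1$ is generated by the $x_i(c)$ with $|i|\in\{2,3\}$ and $c\in H\cap e_i^\perp\cap h^\perp$.*

**Proof.** (i) Up to inversion, the generators $x_i(e_j)$ correspond to the twelve roots of $D_3=A_3$. The relations are the Steinberg relations for the pairs of roots that are not opposite. Thus $S=\mathrm{St}_4(\mathbb Z)$, acting on $H\cong\bigwedge^2\mathbb Z^4$ through $SL_4(\mathbb Z)$. The identification can be chosen so that a given $S_{ij}$ is generated by the standard generators $x_{12},x_{21},x_{34},x_{43}$.

By [Mil71, Theorem 10.1], the kernel of $\mathrm{St}_4(\mathbb Z)\to SL_4(\mathbb Z)$ has order two and is generated by $(x_{12}x_{21}^{-1}x_{12})^4$. The kernel of the action of $SL_4(\mathbb Z)$ on $H$ is $\{\pm1\}$, which lies in $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$.

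(ii) Existence follows from Lemma 2.4(i), applied to the primitive vector $h/d$. The numbers $d$ and $Q(h)$ are invariants of the orbit.

(iii) By (2.1), the image of $S_h$ lies in $\widetilde{SO}{}^+(H\cap h^\perp)$. By Lemma 2.4(ii) for the planes $P_2$ and $P_3$, the listed elements generate that group. By (i), the subgroup of $S$ they generate contains $Z$. ∎

Let $J$ be the set of primitive isotropic vectors of $H$. It is a single $S$-orbit.

**Lemma 3.3.** *There are elements $x(e,a)\in\mathrm{St}(M)$, for $e\in J$ and $a\in M\cap e^\perp$, such that*
$$x(e_i,a)=x_i(a)\qquad\text{and}\qquad s\,x(e,a)\,s^{-1}=x(se,sa)\quad\text{for } s\in S.$$
*If $k\neq\pm i$ and $b\in M$ is orthogonal to $P_i\oplus P_k$, then*
$$x(e_i+e_k,b)=x_{-k}(e_i)\,x_k(b)\,x_{-k}(e_i)^{-1}=x_k(b)\,x_i(b+Q(b)e_k). \tag{3.1}$$

**Proof.** By Lemma 3.2(iii), applied to the plane $P_k$, and by (St3), every $s\in S$ that fixes $e_k$ satisfies $sx_k(a)s^{-1}=x_k(sa)$. So for each $k$ there is an $S$-equivariant family $x^k(e,a)$ with $x^k(e_k,a)=x_k(a)$. We must show that these families agree.

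The element $s=x_{-k}(e_i)=x_i(-e_{-k})$ fixes $b$ and sends $e_k$ to $e_i+e_k$. By (St3),
$$x_k(b)^{-1}\,s\,x_k(b)=x_i(-e_{-k}+b+Q(b)e_k)=x_i(b+Q(b)e_k)\,s .$$
This proves (3.1) for the family $x^k$. The right-hand side of (3.1) is symmetric in $i$ and $k$, because
$$x_i(b)\,x_k(b+Q(b)e_i)=x_k(b-Q(b)e_i)\,x_i(b)=x_k(b)\,x_i(b+Q(b)e_k).$$
Thus $x^i$ and $x^k$ agree at $(e_i+e_k,b)$, and hence at $(e_k,b)$. These vectors $b$ and their images under the stabilizer of $e_k$ span $M\cap e_k^\perp$. Therefore $x^i=x^k$. ∎

The elements $x(e,a)$ are additive in $a$, and they lie in $S$ if $a\in H$. The group $Z$ is central in $\mathrm{St}(M)$. Moreover, $S_{ij}$ commutes with $x_k(a)$ if $a\in M_0$ and $|i|,|j|,|k|$ are distinct.

## 4 A stability theorem

In this section we show that the kernel of $\mathrm{St}(M)\to O(\Lambda)$ does not depend on $M_0$.

Suppose $M_0\ne0$. Choose $v\in\Lambda$ with $v\perp H$ and $(v,M_0)=\mathbb Z$. Put $M_0'=M_0\cap v^\perp$ and $G=\mathrm{St}(M)$. Let $G'$ be the image of $\mathrm{St}(H\oplus M_0')$ in $G$.

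**Proposition 4.1.** *The stabilizer of $v$ in $G$ is $G'$.*

**Proof.** The group $G'$ fixes $v$. The group $G$ acts on
$$\Omega=\{w\in v+M\mid Q(w)=Q(v),\ (w,M)=\mathbb Z\}.$$
It suffices to construct a $G$-equivariant map $\Omega\to G/G'$ that sends $v$ to $G'$. We write $w=h+u$ with $h\in H$ and $u\in v+M_0$.

Fix $b_0\in M_0$ with $(v,b_0)=-1$. For $f\in J$ we have $x(f,b_0)v=v+f$, and we set
$$\tau(f)=x(f,b_0)G'.$$
Since $S\subseteq G'$, the map $\tau$ is $S$-equivariant.

**Step 1: Local maps.** For $e\in J$ let $\Omega_e=\{w\in\Omega\mid(w,e)=1\}$. There is a unique map $\sigma_e:\Omega_e\to G/G'$ that commutes with all $x(e,a)$ and satisfies
$$\sigma_e(v+f)=\tau(f)\quad\text{for all } f\in J \text{ with } (e,f)=1 .$$
Indeed, by (2.2) the value at one point $v+f$ defines such an equivariant map uniquely. If $f'$ is another choice, then $x(e,f'-f)$ lies in $S$, and it sends $v+f$ to $v+f'$ and $\tau(f)$ to $\tau(f')$. By uniqueness,
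$$\sigma_{se}(sw)=s\,\sigma_e(w)\quad\text{for } s\in S. \tag{4.1}$$

**Step 2: If $k\ne\pm i$ and $a\perp e_i,e_{-k}$, then $\sigma_{e_{-k}}$ commutes with $x_i(a)$.** For $a\in H$ this is (4.1). So we may assume $a\in M_0'$ or $a=b_0$. Since $x_i(a)$ normalizes the group of all $x_{-k}(c)$, it is enough to check the claim at the single point $v+e_k$.

If $a\in M_0'$, then $x_i(a)$ fixes $v+e_k$, and
$$x_i(a)\tau(e_k)=x_k(b_0)\,x_k(-(a,b_0)e_i)\,x_i(a)\,G'=\tau(e_k).$$
If $a=b_0$, then $x_i(a)$ sends $v+e_k$ to $v+e_i+e_k$. By (3.1) with $i$ and $k$ exchanged, $\tau(e_i+e_k)=x_i(b_0)\tau(e_k)$, as required.

**Step 3: The maps $\sigma_e$ agree on overlaps.** First let $w\in\Omega_{e_i}\cap\Omega_{e_j}$ with $j\neq\pm i$. Put $f=e_{-i}+e_{-j}$ and $a=w-v-f$. Then $a\perp e_i,e_j$ and $w=x_i(a)(v+f)$. Steps 1 and 2 give
$$\sigma_{e_i}(w)=x_i(a)\tau(f)=\sigma_{e_j}(w). \tag{4.2}$$

Now let $w\in\Omega_e\cap\Omega_{e'}$. By the transitivity of $S$ on $J$ and by (2.2), some element of $S$ sends $e$ to $e_1$ and $h$ to $e_{-1}+me_1$, where $m=Q(h)$. The same is true for $e'$. So we may assume $e=e_1$, $h=e_{-1}+me_1$ and $e'\in S_he_1$. By (4.1), we have to show that $S_h$ fixes $\sigma_{e_1}(w)$.

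By Lemma 3.2(iii), $S_h$ is generated by elements that fix $e_1$, for which this is clear, and by the elements $s=x_i(me_1-e_{-1})$ with $|i|\in\{2,3\}$. For these, $se_1=e_1+e_i$. The pair $(e_1,e_1+e_i)$ is the image of $(e_1,e_i)$ under $x_{-i}(e_1)$. Hence (4.1) and (4.2) give
$$s\,\sigma_{e_1}(w)=\sigma_{e_1+e_i}(w)=\sigma_{e_1}(w).$$

The union of the sets $\Omega_e$ is $\Omega^0=\{w\in\Omega\mid h\text{ is primitive}\}$. We have obtained an $S$-equivariant map $\sigma:\Omega^0\to G/G'$.

**Step 4: Let $a\in M_0$. If $w$ and $w'=x(e,a)w$ lie in $\Omega^0$, then $\sigma(w')=x(e,a)\sigma(w)$.** We begin with a special case:

$(*)$ If $y\in\Omega$ has a primitive component in $P_1\oplus P_2$, then $\sigma(x_3(a)y)=x_3(a)\sigma(y)$.

Indeed, using $S_{12}$ we may assume $(y,e_1)=1$, and then Step 2 applies.

In general we use $S$ to arrange $e=e_1$, and then $S_{23}$ to arrange $h\in P_1\oplus P_2$. The $H$-component $h'$ of $w'$ lies in $h+\mathbb Ze_1$. Put $s=x_{-3}(e_1)$ and $t=x_1(Q(a)e_3)$. By (3.1),
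$$x_3(a)\,t\,x_1(a)=s\,x_3(a)\,s^{-1}.$$
The vectors
$$s^{-1}w=w+(w,e_1)e_{-3}\quad\text{and}\quad tw'=w'+Q(a)(w',e_1)e_3$$
have the primitive components $h$ and $h'$ in $P_1\oplus P_2$. Applying $(*)$ to both of them, we find
$$x_3(a)\,t\,\sigma(w')=\sigma(x_3(a)tw')=\sigma(sx_3(a)s^{-1}w)=s\,x_3(a)\,s^{-1}\sigma(w).$$
The right-hand side equals $x_3(a)\,t\,x_1(a)\sigma(w)$, which proves the claim.

**Step 5: Extension to $\Omega$.** Call $b\in M_0$ *adapted* to $w\in\Omega$ if no prime divides both $h$ and $(u,b)$. Since $(w,M)=\mathbb Z$, every $b$ with $(u,b)\mathbb Z=(u,M_0)$ is adapted. If $h\perp P_i$ and $b$ is adapted, then $x_i(b)w=w-(u,b)e_i$ lies in $\Omega^0$. In this case we set
$$\rho_i(w)=x_i(b)^{-1}\sigma(x_i(b)w).$$
By Step 4 this does not depend on $b$.

Suppose $h\in P_1$, $|i|=2$ and $|j|=3$. By (St3), $x_i(b)x_j(b)=s\,x_j(b)x_i(b)$ for some $s\in S$. The vector $x_i(b)x_j(b)w=w-(u,b)(e_i+e_j)$ lies in $\Omega^0$. By Step 4,
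$$x_i(b)x_j(b)\rho_j(w)=\sigma(x_i(b)x_j(b)w)=s\,x_j(b)x_i(b)\rho_i(w).$$
So the four cosets $\rho_{\pm2}(w)$, $\rho_{\pm3}(w)$ coincide. A generator $x_i(c)$ of $S_h$ from Lemma 3.2(iii) fixes $w$ and commutes with $x_i(b)$, so it fixes $\rho_i(w)$. Thus $S_h$ fixes $\rho_3(w)$.

By Lemma 3.2(ii), there is therefore a unique $S$-equivariant map $\rho:\Omega\to G/G'$ that equals $\rho_3$ whenever $h$ is normal. The group $S_{12}$ commutes with $x_3(b)$ and moves every vector of $P_1\oplus P_2$ to a normal one. Hence $\rho(w)=\rho_3(w)$ whenever $h\in P_1\oplus P_2$. In particular, $\rho(v)=x_3(b_0)^{-1}\tau(e_3)=G'$.

**Step 6: The map $\rho$ commutes with $x(e,a)$ for $a\in M_0$.** Again we may assume $e=e_1$ and $h\in P_1\oplus P_2$. Write $w'=x_1(a)w=h'+u'$. Then $h'\in h+\mathbb Ze_1$ and $u'=u+(h',e_1)a$.

Choose $b$ with $(u,b)\mathbb Z=(u,M_0)$. If a prime $\ell$ divides $h'$, then $u$ and $u'$ define the same functional on $M_0$ modulo $\ell$. This functional is nonzero because $w'\in\Omega$, so it is nonzero at $b$. Thus $b$ is adapted to both $w$ and $w'$.

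By (St3), $x_3(b)x_1(a)=s\,x_1(a)x_3(b)$ for some $s\in S$. The vectors $x_3(b)w$ and $x_1(a)x_3(b)w=s^{-1}x_3(b)w'$ both lie in $\Omega^0$. By Step 4,
$$x_3(b)\rho(w')=s\,\sigma(x_1(a)x_3(b)w)=s\,x_1(a)x_3(b)\rho(w)=x_3(b)x_1(a)\rho(w).$$
Since $S$ and the elements $x(e,a)$ with $a\in M_0$ generate $G$, the map $\rho$ is $G$-equivariant. ∎

For $i=1,2,3$ put $\alpha_i=e_i+e_{-i}$ and $\beta_i=e_i-e_{-i}$. These vectors are pairwise orthogonal, with $Q(\alpha_i)=1$ and $Q(\beta_i)=-1$. The commuting elements $r_{\alpha_1}r_{\alpha_2}$ and $r_{\alpha_2}r_{\alpha_3}$ lie in $\widetilde{SO}{}^+(H)$, so they lift to $S$. Let $c_+\in Z$ be the commutator of their lifts. Define $c_-\in Z$ in the same way from the $\beta_i$.

**Theorem 4.2.** *For every lattice $M=P^3\oplus M_0$ there is a central extension*
$$1\to\mathbb Z/2\times\mathbb Z/2\to\mathrm{St}(M)\to\widetilde{SO}{}^+(M)\to1 .$$
*Its kernel is generated by $c_+$ and $c_-$, and $c_+c_-=(x_1(e_2)\,x_{-1}(e_{-2}))^6$.*

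**Proof.** The map is onto by Lemma 2.4(ii). Its kernel fixes $v$, so by Proposition 4.1 it is the image of the kernel for $H\oplus M_0'$. By induction on the rank of $M_0$, it is the image of $Z$.

Lift the homomorphisms $a\mapsto E(e_i,a)$, with $a$ real, continuously to the universal cover of the identity component of $O(\Lambda_{\mathbb R})$. By continuity the lifts satisfy (St1) to (St3). This maps the kernel to the fundamental group. That group is $\pi_1(SO(3))\times\pi_1(SO(3))$, where the two factors act on the spans of the $\alpha_i$ and of the $\beta_i$. Half turns about perpendicular axes have anticommuting lifts to $\mathrm{Spin}(3)$. So $c_+$ and $c_-$ map to the generators of the two factors. As $|Z|=4$, the kernel is mapped isomorphically.

The transvections $E(e_1,te_2)$ and $E(e_{-1},te_{-2})$ generate a copy of $SL_2(\mathbb R)$, in which they are the matrices $\left(\begin{smallmatrix}1&-t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. So the sixth power in the statement represents a full turn in its subgroup $SO(2)$. This turn rotates each of the planes $\langle\alpha_1,\alpha_2\rangle$ and $\langle\beta_1,\beta_2\rangle$ once, and therefore equals $c_+c_-$. ∎

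## 5 Translations in the initial reflection group

In this section we lift the transvections to $\mathcal U$. For this the lattice has to be presented by the linear relations among its roots.

**Definition 5.1 (Tight root system).** Let $R$ be a root system in $M$. Let $\mathcal M(R)$ be the abelian group with generators $[\alpha]$ for $\alpha\in R$ and relations
$$[r_\beta\alpha]=[\alpha]-(\alpha,\beta)[\beta].$$
We call $R$ *tight* if the natural surjection $\mathcal M(R)\to M$ is an isomorphism. ◇

The root system of a simply laced Coxeter diagram is tight, because the simple roots generate $\mathcal M(R)$ and form a basis of $M$.

**Lemma 5.2.** *Let $R$ be a root system in $L$, and let $e\in L$ be isotropic. Let $R_0$ be a tight root system in a sublattice $M\subseteq e^\perp$, and suppose $R_0+\mathbb Ze\subseteq R$. Then there is a homomorphism $t_e:M\to\mathcal U(R)$ that lifts $a\mapsto E(e,a)$ and satisfies*
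$$t_e(\alpha)=\hat r_{\alpha+ke}\,\hat r_{\alpha+(k+1)e}\qquad(\alpha\in R_0,\ k\in\mathbb Z).$$

**Proof.** The reflection in $\alpha+ke$ sends $\alpha+(k-1)e$ to $-\alpha-(k+1)e$. So the product in the statement does not depend on $k$. Call it $t(\alpha)$. Then $\hat r_\alpha\hat r_{\alpha+ke}=t(\alpha)^k$.

The element $t(\alpha)$ acts on $\Lambda$ as $E(e,\alpha)$. It fixes $e$ and sends $\beta\in R_0$ to $\beta-(\alpha,\beta)e$, so it commutes with $t(\beta)$. Moreover,
$$t(r_\beta\alpha)=\hat r_\beta\,t(\alpha)\,\hat r_\beta=\hat r_\beta\,\hat r_{\beta-(\alpha,\beta)e}\,t(\alpha)=t(\beta)^{-(\alpha,\beta)}\,t(\alpha).$$
Hence $t$ defines a homomorphism on $\mathcal M(R_0)=M$. ∎

**Definition 5.3 (Rich lattice).** A lattice $N$ is *rich* if it contains a hyperbolic plane and is spanned by vectors $\gamma_1,\dots,\gamma_n$ with $Q(\gamma_k)=1$ and
$$(\gamma_k,\ \mathbb Z\gamma_1+\dots+\mathbb Z\gamma_{k-1})=\mathbb Z\quad\text{for all } k\ge2 .$$ ◇

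All the $\gamma_k$ lie in $R(N)$, and $\gamma_1,\gamma_2$ span a lattice $A_2$.

**Lemma 5.4.** *A lattice $N$ is rich if it contains $P\oplus A_2$, or if it contains $D_5$ and has positive index.*

**Proof.** It suffices to find a sequence $\gamma_k$ as in the definition whose span contains a hyperbolic plane $\langle e,f\rangle$. One can then append the vectors $c+f+(1-Q(c))e$, with $c$ running through a basis of the complement of this plane.

In the first case, take the simple roots $\gamma_1,\gamma_2$ of $A_2$, followed by $\gamma_1+e$ and $\gamma_1+f$.

In the second case, write $D_5=\{y\in\mathbb Z^5\mid\sum y_i\text{ is even}\}$. Choose $w\perp D_5$ in $N$ with $Q(w)=-m<0$. After doubling $w$ we have $4\mid m$. By Legendre's three-square theorem $2m-2=a^2+b^2+c^2$, and we may take $a,b$ odd and $c$ even. Then $(a,b,c,1,1)\in D_5$, and $e=(a,b,c,1,1)+w$ is isotropic and orthogonal to the root $\gamma=(0,0,0,1,-1)$.

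The vectors $(1,0,1,0,0)$ and $(0,0,0,1,1)$ are orthogonal to $\gamma$, and their products with $e$ are $a+c$ and $2$. So there is $y\in D_5$ with $(y,e)=(y,\gamma+e)=1$. Take the simple roots of $D_5$ in a suitable order, followed by $\gamma+e$. Their span contains the hyperbolic plane $\langle e,y\rangle$. ∎

**Proposition 5.5.** *Let $M=P\oplus N$ with $N$ rich. Then $R(M)$ is a tight root system in $M$. Its Weyl group is $\widetilde O{}^+(M)$ and acts transitively on it.*

**Proof.** Let $e,f$ be the basis of $P$. For $\gamma\in R(N)$, the vectors $\gamma+ke$ and $\gamma+kf$ lie in $R(M)$. So $R(M)$ spans $M$. Let $\mathcal W'$ be generated by the reflections in these vectors. It contains $E(e,a)$ and $E(f,a)$ for all $a\in N$.

The lattice $N$ contains a hyperbolic plane $P'$. By Remark 2.3, the group $\mathcal W'$ moves $e$ to each basis vector of $P'$, so it contains the group $\mathcal E$ of Lemma 2.4. Hence $\mathcal W'=\widetilde O{}^+(M)$, and this group is transitive on $R(M)$.

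It remains to prove tightness. We compute in $\mathcal M=\mathcal M(R(M))$. For $\gamma\in R(N)$ put $d_\gamma=[\gamma+e]-[\gamma]$. The defining relations give $[-\gamma]=-[\gamma]$ and $[\gamma+ke]=[\gamma]+kd_\gamma$. From $E(e,\gamma)=r_\gamma r_{\gamma+e}$ we obtain
$$[E(e,\gamma)\alpha]=[\alpha]+(\alpha,e)[\gamma]-(\alpha,\gamma+e)\,d_\gamma\qquad(\alpha\in R(M)). \tag{5.1}$$
For $\alpha=\gamma'\in R(N)$ this says $(\gamma,\gamma')(d_\gamma-d_{\gamma'})=0$. By induction, all the $d_{\gamma_k}$ are equal to one element $d$. Since $(\gamma,N)=\mathbb Z$, it follows that $d_\gamma=d$ for every $\gamma\in R(N)$.

For $n\in N$, the vector $\phi(n)=f+n+(1-Q(n))e$ lies in $R(M)$, and $E(e,\gamma)\phi(n)=\phi(n+\gamma)$. Put
$$\psi(n)=[\phi(n)]-[\phi(0)]+Q(n)d .$$
By (5.1), $\psi(n+\gamma)=\psi(n)+[\gamma]$ for all $\gamma\in R(N)$. So $\psi$ is additive and $\psi(\gamma)=[\gamma]$. Extend it to a homomorphism $M\to\mathcal M$ by $\psi(e)=d$ and $\psi(e+f)=[e+f]$.

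The set of roots $\alpha$ with $\psi(\alpha)=[\alpha]$ is stable under its own reflections. It contains $R(N)+\mathbb Ze$ and $e+f$, and hence $R(N)+\mathbb Zf$. So it is stable under $\mathcal W'$ and equals $R(M)$. Therefore $\psi$ is inverse to $\mathcal M\to M$. ∎

The following proposition will allow us to remove the radical.

**Proposition 5.6.** *Let $R$ be a tight root system in $L$. Extend the form to $L\oplus\mathbb Ze$ so that $e$ is isotropic and orthogonal to $L$. Then $\mathcal K(R+\mathbb Ze)\cong\mathcal K(R)$.*

**Proof.** The projection along $e$ shows that $\mathcal U(R)$ is a retract of $\mathcal U(R+\mathbb Ze)$. The subgroup $t_e(L)$ is normalized by $\mathcal U(R)$, and $\hat r_{\alpha+ke}=\hat r_\alpha t_e(\alpha)^k$. So every element has the form $t_e(a)g$ with $a\in L$ and $g\in\mathcal U(R)$.

In a unimodular lattice containing $L\oplus\mathbb Ze$ primitively, choose $x$ with $x\perp L$ and $(x,e)=1$. Then $t_e(a)g$ sends $x$ to $x+a-Q(a)e$. So this element can act trivially only if $a=0$. ∎

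## 6 Root systems of index at least two

In this section we prove the main result and derive its consequences. We start with the invariant that detects the missing relation.

**Construction 6.1 (The spin homomorphism).** Suppose $\Lambda$ has index $n\ge3$. Orient the maximal negative definite subspaces of $\Lambda_{\mathbb R}$ continuously, and let $F$ be the space of their positively oriented orthonormal bases. It is a principal $SO(n)$-bundle over a contractible space. So its universal cover $\widetilde F$ has two sheets.

If $Q(\alpha)>0$, then the bases contained in $\alpha^\perp$ form a subspace $F_\alpha$ of the same kind, and its inclusion is a homotopy equivalence. So the preimage of $F_\alpha$ in $\widetilde F$ is connected. Hence $r_\alpha$ has exactly one lift to $\widetilde F$ that fixes this preimage pointwise. By uniqueness these lifts are involutions and satisfy the conjugation relations.

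Thus $\mathcal U(T)$ acts on $\widetilde F$ for every symmetric system $T$ of reflections in positive vectors. The kernel of $\mathcal U(T)\to O(\Lambda_{\mathbb R})$ acts by deck transformations. This defines a homomorphism $\mathrm{sp}$ from that kernel to $\mathbb Z/2$. ◇

**Theorem 6.2.** *Suppose that $L$ contains $P^2\oplus D_5$ and has index at least three, or that $L$ contains $P^3\oplus A_2$. Let $R=R(L)$. Then $\mathrm{sp}:\mathcal K\to\mathbb Z/2$ is an isomorphism. The nontrivial element of $\mathcal K$ is*
$$z=\big(\hat r_{\alpha+e_2}\hat r_{\alpha+e_1+e_2}\hat r_{\alpha+e_1}\hat r_\alpha\cdot\hat r_{\alpha+e_{-2}}\hat r_{\alpha+e_{-1}+e_{-2}}\hat r_{\alpha+e_{-1}}\hat r_\alpha\big)^6,$$
*where the $e_i$ are the hyperbolic basis of a summand $P^3$ and $\alpha=e_3+e_{-3}$.*

**Proof.** By Lemma 5.4, $L=P_1\oplus P_2\oplus N$ with $N=P_3\oplus L_0$ rich. The lattice $P\oplus N$ is rich as well. So $\mathcal W=\widetilde O{}^+(L)$, and this group is transitive on $R$.

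Each of the lattices $L\cap P_i^\perp$ is isomorphic to $P\oplus N$. By Proposition 5.5 and Lemma 5.2, for each $e=\pm e_i$ there is a homomorphism $t_e:L\cap e^\perp\to\mathcal U$ such that $t_e(e)=1$ and
$$t_e(\gamma)=\hat r_\gamma\hat r_{\gamma+e}\quad\text{for all }\gamma\in R(L\cap e^\perp).$$
These roots span $L\cap e^\perp$. It follows that $t_{-e}(a)=t_e(-a)$ and
$$g\,t_e(a)\,g^{-1}=t_{ge}(ga) \tag{6.1}$$
whenever $g\in\mathcal U$ sends $e$ to one of the vectors $\pm e_j$. So the elements $t_{e_i}(a)$ satisfy (St1) and (St3).

For (St2), let $\gamma=e_k+e_{-k}$ with $|i|,|j|,|k|$ distinct. Then
$$t_{e_i}(e_j)=t_{e_i}(\gamma+e_j)\,t_{e_i}(\gamma)^{-1}=\hat r_{\gamma+e_j}\hat r_{\gamma+e_i+e_j}\hat r_{\gamma+e_i}\hat r_\gamma . \tag{6.2}$$
Exchanging $i$ and $j$ gives $t_{e_j}(e_i)^{-1}=\hat r_\gamma\,t_{e_i}(e_j)\,\hat r_\gamma$. By (6.1) this equals $t_{e_i}(e_j)$.

We have obtained a homomorphism $\theta:\mathrm{St}(L)\to\mathcal U$ that is compatible with the actions on $\Lambda$. By (6.1), its image $Y$ is normalized by $\hat r=\hat r_{\alpha_1}$. The subgroup $Y\cup Y\hat r$ maps onto $\mathcal W$ and contains $\hat r$. So it contains all conjugates of $\hat r$ and equals $\mathcal U$. The elements of $Y\hat r$ have determinant $-1$, so $\mathcal K\subseteq Y$. By Theorem 4.2, $\mathcal K$ is generated by $\theta(c_+)$ and $\theta(c_-)$.

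The commutator of two lifts to a central extension does not depend on the choice of the lifts. Since the elements $\hat r_{\alpha_i}$ commute, we get $\theta(c_+)=1$. So $\mathcal K$ is generated by $\theta(c_-)=\theta(c_+c_-)$, which has order at most two. By Theorem 4.2 and (6.2), this element is $z$.

Finally, choose a maximal negative definite subspace that contains the $\beta_i$. The elements $r_{\beta_1}r_{\beta_2}$ and $r_{\beta_2}r_{\beta_3}$ act on the fiber $SO(n)$ of $F$ over it by left multiplication. Their lifts act on $\mathrm{Spin}(n)$ by left multiplication with anticommuting elements. Hence $\mathrm{sp}(z)\ne0$. ∎

To treat index two, we compare $\mathcal K$ with the Schur multiplier. For finite groups such a comparison is familiar from [FV91].

**Proposition 6.3.** *Suppose $L$ contains $P^2\oplus D_5$, and let $R=R(L)$. Then $\mathcal W=\widetilde O{}^+(L)$ and $H_2(\mathcal W,\mathbb Z)\cong\mathcal K\times\mathbb Z/2$.*

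**Proof.** Fix a root $\alpha$ of $D_5$. Both $L$ and $L'=L\cap\alpha^\perp$ contain $P^2\oplus A_2$, so Proposition 5.5 applies to both. In particular $\mathcal W=\widetilde O{}^+(L)$. By (2.1), the centralizer of $r_\alpha$ in $\mathcal W$ is
$$C=\langle r_\alpha\rangle\times\widetilde O{}^+(L').$$
Its second factor is generated by the conjugates of one reflection $r_\beta$ with $\beta\in R(L')$.

Put $A=\mathbb Q/\mathbb Z$. The generators of $\mathcal U$ are conjugate, so $\mathcal U^{\rm ab}$ has order two and $\mathcal K\subseteq[\mathcal U,\mathcal U]$. Hence the transgression $\mathrm{Hom}(\mathcal K,A)\to H^2(\mathcal W,A)$ is injective.

For a central extension $X$ of $\mathcal W$ by $A$, let $\epsilon(X)\in A$ be the commutator of lifts of $r_\alpha$ and $r_\beta$. This defines a homomorphism from $H^2(\mathcal W,A)$ to the subgroup of order two in $A$. It vanishes on the image of the transgression.

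Conversely, suppose $\epsilon(X)=0$. As $A$ is divisible, $r_\alpha$ lifts to an involution $\tilde r\in X$. Taking commutators with $\tilde r$ defines a homomorphism $C\to A$. It kills $r_\alpha$ and $r_\beta$, so it is trivial. The conjugacy class of $\tilde r$ therefore maps bijectively onto the set of reflections $r_\gamma$ with $\gamma\in R$. This gives a homomorphism $\mathcal U\to X$ over $\mathcal W$. So $X$ lies in the image of the transgression.

In the Clifford algebra of $\Lambda_{\mathbb R}$, the roots generate a central extension of $\mathcal W$ by $\{\pm1\}$. Orthogonal roots anticommute, so this extension has $\epsilon\ne0$. Together with $\mathcal U$ it defines a map $H_2(\mathcal W,\mathbb Z)\to\mathcal K\times\mathbb Z/2$. We have shown that this map becomes an isomorphism under $\mathrm{Hom}(-,A)$, so it is an isomorphism. ∎

**Corollary 6.4.** *If $L$ contains $P^2\oplus D_5$ and has index at least three, then $H_2(\widetilde O{}^+(L),\mathbb Z)\cong\mathbb Z/2\times\mathbb Z/2$.*

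Now let $L$ have index two and $p$ positive squares, and let $\overline L$ be $L$ modulo its radical. Denote by $s(L)$ the dimension of the space of cusp forms of weight $1+p/2$ for the Weil representation of $\overline L(-1)$.

We use the following known result. If $\overline L$ contains $P^2$ and $p\ge5$, then
$$\dim H^2(\widetilde O{}^+(\overline L),\mathbb Q)=1+s(L). \tag{6.3}$$
Indeed, by [BLMM17] this cohomology group is the rational Picard group of the associated modular variety. By the work of Borcherds, McGraw, Bruinier [Bru02] and Bruinier–Zuffetti, together with [BLMM17], that group is dual to the span of the cusp forms and one Eisenstein series. See [BBFW24, Section 2.2] for this statement and its sources.

**Theorem 6.5.** *Suppose $L$ contains $P^2\oplus D_5$ and has index two, and let $R=R(L)$. Then $\mathcal K$ is a finitely generated abelian group of rank $1+s(L)$.*

**Proof.** The lattice $L$ arises from $\overline L$ by adding radical vectors $e$ one at a time. At each step $R(M\oplus\mathbb Ze)=R(M)+\mathbb Ze$, and $R(M)$ is tight by Proposition 5.5. By Proposition 5.6 we may therefore assume $L=\overline L$. Then $\mathcal W=\widetilde O{}^+(L)$ is an arithmetic group, so its homology is finitely generated. Since $p\ge7$, Proposition 6.3 and (6.3) give the claim. ∎

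**Remark 6.6.** For $L=P^2\oplus E_8^2\oplus\langle2d\rangle$, the rank of $\mathcal K$ is the Picard number of the moduli space of quasi-polarized K3 surfaces of degree $2d$. This number is unbounded in $d$ [BLMM17]. So these lattices, all of rank 21, have stable orthogonal groups that cannot be presented with a bounded number of relations. In particular, three planes cannot be replaced by two in Theorem 4.2. ◇

We turn to root systems with several root lengths. Let $L$ be as in Theorem 6.2, with Weyl group $\mathcal W_0=\mathcal W(R(L))$ and $T_0=\{r_\alpha\mid\alpha\in R(L)\}$. Let $T\supseteq T_0$ be a symmetric system of reflections $r_\alpha$ with $\alpha\in L$, $Q(\alpha)>0$ and $r_\alpha L=L$. It generates a group $\mathcal W_T$ in which $\mathcal W_0$ is normal. The set $\overline T$ of $\mathcal W_0$-conjugacy classes in $T\setminus T_0$ inherits the structure of a symmetric system.

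If $L$ is nondegenerate, then $\overline T$ is finite. To see this, let $\alpha$ be primitive with $(\alpha,L)=d\mathbb Z$. Then $Q(\alpha)$ divides $d$, and $\alpha/d$ has order $d$ in $L^*/L$. So $Q(\alpha)$ and the class of $\alpha/d$ take finitely many values, and by Lemma 2.4(i) they determine the orbit.

**Corollary 6.7.** *There is an isomorphism*
$$\ker(\mathcal U(T)\to\mathcal W_T)\cong\mathbb Z/2\times\ker(\mathcal U(\overline T)\to\mathcal W_T/\mathcal W_0).$$

**Proof.** The elements $\hat t$ with $t\in T_0$ generate a normal subgroup $\mathcal N$ of $\mathcal U(T)$, which maps onto $\mathcal W_0$. Setting them equal to $1$ in the presentation gives $\mathcal U(T)/\mathcal N=\mathcal U(\overline T)$. So the kernel on the left maps onto the kernel on the right, with kernel $\ker(\mathcal N\to\mathcal W_0)$. By Theorem 6.2 this last group is generated by $z$, and $\mathrm{sp}$ splits it off. ∎

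Finally, consider an isolated hypersurface singularity of even dimension. Let $L$ be its Milnor lattice, with the sign chosen so that vanishing cycles have $Q=1$. Let $q$ be the index and $\nu$ the nullity of $L$. The vanishing cycles form a root system $R$ in $L$, and the monodromy group $\Gamma$ is the image of $\mathcal W$ in $O(L)$. We use the following facts, for which see [Gab74], [Ebe84] and [Ebe19, Sections 6 and 7].

- (a) For a simple singularity, $R$ is a finite root system.
- (b) For a simple elliptic or cusp singularity we have $q\le1$ and $R=R_0+\mathbb Ze$. Here $R_0$ is the root system of a Coxeter diagram $T_{k,l,m}$, and $e$ is an additional radical basis vector.
- (c) Every other singularity deforms to one of the fourteen exceptional unimodal singularities. In that case $L$ contains $P^2\oplus E_6$ and $R=R(L)$.

**Corollary 6.8.** *The kernel of $\mathcal U\to\Gamma$ is isomorphic to $\mathcal K\times\mathbb Z^{\nu(\nu-1)/2}$. The group $\mathcal K$ is trivial if $q\le1$, has rank $1+s(L)$ if $q=2$, and has order two if $q\ge3$.*

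**Proof.** Coxeter groups have the presentation by conjugation [Hof07a]. Together with Proposition 5.6, this gives $\mathcal K=1$ in the cases (a) and (b). In case (c) we have $q\ge2$ and $D_5\subseteq E_6$, so Theorems 6.2 and 6.5 apply.

Let $D$ be the radical of $L$. An element $g\in\widetilde O(L)$ that is trivial on $L$ corresponds to an alternating map $g-1:D^*\to D$. So these elements form a group isomorphic to $\bigwedge^2D$, generated by the $E(d,d')$ with $d,d'\in D$. This group is trivial if $\nu\le1$. If $\nu\ge2$, then $R+D=R$, and there are roots $\alpha,\beta$ with $(\alpha,\beta)=-1$. The commutator of $E(d,\alpha)$ and $E(d',\beta)$ is $E(d',d)$, which therefore lies in $\mathcal W$. Thus $\ker(\mathcal W\to\Gamma)\cong\bigwedge^2D$.

The kernel of $\mathcal U\to\Gamma$ acts trivially on $R$, so it is central. It is thus an abelian extension of the free abelian group $\bigwedge^2D$ by $\mathcal K$, and such an extension splits. ∎

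The cases with $q\le1$ are essentially known and are included for completeness. What remains open is the exact structure of $\mathcal K$ in index two. By Proposition 6.3, determining it amounts to computing the integral second homology of $\widetilde O{}^+(L)$, the group that uniformizes the associated orthogonal modular variety.
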